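\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\bS}{{\bf S}^1}
\newcommand{\bR}{{\bf R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}

\title[Physical measures for infinite-modal maps: a short proof]
{A short construction of physical measures for infinite-modal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

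\begin{document}

\begin{abstract}
We give a short proof that the circle maps with infinitely many critical
points introduced by Pacifico, Rovella and Viana have, for a positive measure
set of parameters, an absolutely continuous invariant probability whose basin
has full Lebesgue measure. The same argument gives exponential mixing, the
Central Limit Theorem, and continuity of the density and the entropy in the
parameter. These results are due to Ara\'ujo and Pacifico. Our proof rests on
one estimate for an explicit induced map, and does not need their second
exclusion of parameters.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a chaotic map is to describe the statistics of its
Lebesgue typical orbits. An invariant probability is called \emph{physical} if
it gives the time averages of continuous functions on a set of positive
Lebesgue measure, its \emph{basin}. For one-dimensional maps with critical
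points, the usual route to such measures goes back to Jakobson~\cite{Ja} and
Benedicks and Carleson~\cite{BC}, and has two steps. One first selects
parameters for which the critical orbits expand and recur slowly. One then
transfers this information to typical orbits.

Pacifico, Rovella and Viana~\cite{PRV} took the first step for a family of
circle maps with infinitely many critical points, which models the unfolding of
a double saddle-focus homoclinic connection. Ara\'ujo and Pacifico~\cite{AP}
took the second. They refine a partition at every iterate, prove bounded
distortion on its atoms, classify the returns to the critical region, and
estimate the probability of deep returns. This verifies the hypotheses of the
general theorems of~\cite{ABV,ALP,G,Al,AOT}. Because the derivative is
unbounded, they also exclude further parameters. We know of no other proof for
this family.

The aim of this paper is to take the second step directly. We cut the circle
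once, according to how long a point follows the nearest critical orbit, and sum
a double geometric series. An elementary coupling argument then produces the
measure together with its rate of mixing. The only dynamical input is the
statement from~\cite{PRV} about the critical orbits. Besides it we quote
Birkhoff's theorem, Gordin's criterion for the Central Limit Theorem, and
Rokhlin's entropy formula.

The closest work in method is that of Ara\'ujo, Luzzatto and Viana~\cite{ALV}.
Like Young~\cite{Y1}, they replace Markov inducing by an induced map whose
inverse derivative has summable variation, and apply Rychlik's
theorem~\cite{Ry}. Luzzatto and Melbourne~\cite{LM} obtain limit theorems for
these maps, and decay of correlations when the map is mixing. Related results,
including statistical stability, are proved by Markov inducing
in~\cite{DHL,AGL}. All of these papers assume a finite critical set.

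Our induced map is modelled on that of~\cite{ALV}, with binding periods as
in~\cite{BC,BLS}. Lasota--Yorke inequalities~\cite{LY} on weighted towers come
from~\cite{Y1,KN}, and coupling from~\cite{Y2}. The covering lemma is an
instance of Chernov's one-step expansion~\cite{Ch}, which is combined with
coupling for piecewise expanding maps in~\cite{Es,CZZ}.
Lemma~\ref{le:preimage} is a bound of the type proved in~\cite{NS}. What we add
is that, for the present family, the sum of the variations over all the
critical points is not only finite but \emph{small}. This replaces both the
spectral theory and any assumption of transitivity or mixing.

The results are stated below and the proof is outlined in
Section~\ref{s:idea}. Section~\ref{s:partition} contains the main estimate and
Section~\ref{s:aux} three consequences of it. The measure is constructed in
Section~\ref{s:conv}. Sections~\ref{s:slow} and~\ref{s:fast} recover the tail
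estimates of~\cite{AP}, and Section~\ref{s:par} treats the dependence on the
parameter.

\subsection{Statement of the results}

Let $\bS=\bR/2{\bf Z}$, let $|x|$ be the distance from $x$ to $0$, and let
$\lambda$ be normalized Lebesgue measure. Fix $a,\beta>0$ and $0<\alpha<1$. Let
$\hat f$ be the odd function with
\[
\hat f(x)=ax^\alpha\sin(\beta\log(1/x))\qquad(x>0).
\]
Put $q=e^{-\pi/\beta}$ and $\hat x=\exp(-\beta^{-1}\arctan(\beta/\alpha))$.
For $k\ge k_0$, with $k_0$ large, the points $x_k=\hat xq^k$ and $x_{-k}=-x_k$
are critical for $\hat f$. Let $\ep=2x_{k_0}/(1+q)$, fix
$\hat y\in(x_{k_0},\ep)$, and write
\[
W=[-\hat y,\hat y],\quad O=\bS\setminus W,\quad
\cC=\{x_k:|k|\ge k_0\}\cup\{0\},\quad d(x)=\dist(x,\cC).
\]
The family $f_\mu$, $|\mu|\le\ep$, of~\cite{PRV,AP} satisfies
\[
f_\mu(x)=\hat f(x)+\mu\sgn x\qquad(x\in W\setminus\{0\}),
\]
and on $O$ it is glued to an expanding circle map with derivative larger than
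$\tilde\sigma\gg1$. It is $C^2$ away from $0$ and depends continuously on
$\mu$, in the $C^2$ topology on compact subsets of $\bS\setminus\{0\}$. About
the gluing we use only that
\begin{equation}\label{eq:glue}
|f_\mu'|\ge\sigma_0>\max\{e,\sqrt{\tilde\sigma}\}
\quad\text{and}\quad
|f_\mu''|\le K|f_\mu'|/\ell\quad\text{on }O,
\qquad \ell(x):=\min\{d(x),\ep^b\},
\end{equation}
where $K$ and $b\in[1,2-\alpha)$ do not depend on $k_0$ or $\mu$. These bounds,
with $b=1$, are among those used in~\cite[Sections 1, 3 and 4]{AP}. Allowing
$b>1$ leaves more room for the gluing.

Let $z_k=f_\mu(x_k)$. The parameters are provided by the following part of the
main theorem of~\cite{PRV}, in the form given in~\cite[Theorem 1.1]{AP}.

\begin{theorem}\label{th:PRV}
Let $1<\sigma<\sqrt{\tilde\sigma}$. For all large $k_0$ and all small $\rho>0$
there is a set $S\subset[-\ep,\ep]$ of positive Lebesgue measure such that, for
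$\mu\in S$, $|k|\ge k_0$ and $n\ge1$,
\begin{enumerate}
\item[(a)] $|(f_\mu^n)'(z_k)|\ge\sigma^n$, and in particular the orbit of $z_k$
avoids $\cC$;
\item[(b)] $|f_\mu^n(z_k)|>\ep$ or $d(f_\mu^n(z_k))\ge e^{-\rho n}$.
\end{enumerate}
\end{theorem}

As in~\cite{AP}, we take $\rho$ small and $k_0$ large. Precisely,
$\rho\le\frac1{20}\log\sigma$, and $k_0$ is large in terms of
$a,\alpha,\beta,\sigma,K,b$. From now on $S$ may be the set of \emph{all}
parameters satisfying (a) and (b).

\subsection{Existence of the physical measure}

The main result is the following.

\begin{maintheorem}\label{th:A}
For every $\mu\in S$, the map $f_\mu$ has a unique absolutely continuous
invariant probability $\nu_\mu$. It is equivalent to $\lambda$. For
$\lambda$-almost every $x$ and every continuous $\varphi:\bS\to\bR$,
\[
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\varphi(f_\mu^j(x))
=\int\varphi\,d\nu_\mu .
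\]
\end{maintheorem}

\subsection{Tail estimates, decay of correlations and Central Limit Theorem}

In~\cite{AP} everything is deduced from the next two estimates. Here they are
by-products, and no other result depends on them.

The first concerns the parameters that survive the second exclusion
of~\cite[Sections 4 and 8]{AP}. These satisfy, for a fixed $\hat M$,
\begin{equation}\label{eq:extra}
\sum_{j=0}^{n-1}-\log d(f_\mu^j(z_k))\le\hat Mn
\qquad(n\ge1,\ |k|\ge k_0).
\end{equation}
In~\cite{AP} this is imposed at the times that are not bound. As noted in
Section~6 there, it extends to all $n$ with a larger constant. We do not
reprove that such parameters have positive measure, and we assume
\eqref{eq:extra} in Theorem~\ref{th:B} only. Let $d_\flat(x)=d(x)$ if
$d(x)\le\flat$, and $d_\flat(x)=1$ otherwise.

\begin{maintheorem}\label{th:B}
Given $\delta>0$ there are $\flat,C,\xi>0$ such that, for all $\mu\in S$
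satisfying \eqref{eq:extra} and all $n\ge1$,
\[
\lambda\Big\{x:\sum_{j<m}-\log d_\flat(f_\mu^j(x))\ge\delta m
\text{ for some }m\ge n\Big\}\le Ce^{-\xi n}.
\]
\end{maintheorem}

\begin{maintheorem}\label{th:C}
There are $C,\xi>0$ such that, for all $\mu\in S$ and $n\ge1$,
\[
\lambda\big\{x:|(f_\mu^m)'(x)|\le\sigma^{m/3}\text{ for some }m\ge n\big\}
\le Ce^{-\xi n}.
\]
\end{maintheorem}

\begin{maintheorem}\label{th:D}
Let $\mu\in S$ and let $\psi$ be H\"older continuous or of bounded variation.
There are $C,\xi>0$ such that, for all bounded measurable $\varphi$ and all
$n\ge1$,
\[
\Big|\int(\varphi\circ f_\mu^n)\,\psi\,d\nu_\mu
-\int\varphi\,d\nu_\mu\int\psi\,d\nu_\mu\Big|
\le Ce^{-\xi n}\sup|\varphi| .
\]
If $\int\psi\,d\nu_\mu=0$, then $n^{-1/2}\sum_{j<n}\psi\circ f_\mu^j$ converges
in distribution under $\nu_\mu$ to a centred normal law. Its variance is
positive unless $\psi=\chi\circ f_\mu-\chi$ for some $\chi\in L^2(\nu_\mu)$.
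\end{maintheorem}

\subsection{Continuity of the density and the entropy}

Write $h_\mu=d\nu_\mu/d\lambda$, and let $\Ent(\nu_\mu)$ be the metric entropy
of $f_\mu$ with respect to $\nu_\mu$.

\begin{maintheorem}\label{th:E}
The maps $\mu\mapsto h_\mu\in L^1(\lambda)$ and
$\mu\mapsto\Ent(\nu_\mu)\in\bR$ are continuous on $S$.
\end{maintheorem}

\section{Idea of the proof}\label{s:idea}

Fix $\mu\in S$ and write $f=f_\mu$. Near $x_k$ the graph of $f$ resembles a
parabola with second derivative $|x_k|^{\alpha-2}$. Suppose that $f(x)$ follows
the orbit of $z_k$ for $n$ steps and is then at distance $\Delta$ from it. Then
\[
|(f^{n+1})'(x)|^{-1}\approx
|x_k|^{1-\alpha/2}\,\big(\Delta\,|(f^n)'(z_k)|\big)^{-1/2}.
\]
By (a) and (b) this decays geometrically in $n$. It also decays geometrically
in $|k|$, so the sum over all $k$ and $n$ is small when $k_0$ is large. One
case needs care: (b) says nothing about $n=0$, so $z_k$ itself may be very
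close to $\cC$. There we bind once more, to the next critical point.

Because the sum is small, the transfer operator contracts variation, and every
arc has a piece that grows until it covers the circle. Together these two facts
show that, after a fixed time, every density of a suitable class contains a
fixed multiple of $\lambda$, with a remainder in the same class. Iterating
gives exponential convergence to one invariant density.

\section{The partition}\label{s:partition}

In this section $C,c>0$, and the constants implied by $\asymp$, depend only on
$a,\alpha,\beta,\sigma,K,b$.

We write $\var u$ for the variation of $u$ around the circle and $\var_Ju$ for
its variation on an arc $J$. A \emph{branch} is an open arc $J$ with an integer
$\tau(J)\ge1$ such that $f^j(J)\cap\cC=\emptyset$ for $0\le j<\tau(J)$. Since
$0\in\cC$, the map $f^j$ is injective on $J$ for these $j$. The map
$F=f^{\tau(J)}$ is a local diffeomorphism on $J$ and may wrap around the
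circle. We write $|F(J)|=\int_J|F'|\,dx$ and put
\[
g_J=\frac{1_J}{|F'|},\qquad v(J)=\var g_J .
\]
Note that $\sup g_J\le v(J)/2$. The arc $O$ is a branch with $\tau(O)=1$.

\begin{proposition}\label{pr:main}
Let $s=\sigma^{2/5}$. There is a family $\cP$ of disjoint branches, covering
$W$ up to a countable set, such that
\begin{equation}\label{eq:main}
\sum_{J\in\cP}v(J)\,s^{\tau(J)}\le\frac18 .
\end{equation}
\end{proposition}

The rest of this section proves the proposition.

\subsection{Local estimates}

Let $I_k$ be the set of points of $W$ whose nearest critical point is $x_k$,
and put $w_k=|x_k|^{1-\alpha/2}$. For $x>0$ we have
\[
\hat f'(x)=a\sqrt{\alpha^2+\beta^2}\;x^{\alpha-1}\sin(\beta\log(\hat x/x)),
\qquad \hat f(qx)=-q^\alpha\hat f(x).
\]
So the critical points are nondegenerate and $\hat f$ is $\alpha$-H\"older. By
scaling, for $x\in I_k$,
\begin{equation}\label{eq:local}
|f'(x)|\asymp\frac{|x-x_k|}{w_k^2},\qquad
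|f(x)-z_k|\asymp\frac{|x-x_k|^2}{w_k^2},\qquad
|f''(x)|\le\frac C{w_k^2}.
\end{equation}
After enlarging $K\ge1$, we thus have $|f''/f'|\le K/\ell$ on all of
$\bS\setminus\cC$.

If $|f-z_k|\ge r$ on an arc $E\subset I_k$, then
$\dist(E,x_k)\ge cw_kr^{1/2}$. On $E$ we have $1/|f'|\le Cw_k^2/|x-x_k|$ and
$|(1/f')'|\le Cw_k^2/|x-x_k|^2$. Therefore
\begin{equation}\label{eq:first}
\var\big(1_E/|f'|\big)\le Cw_kr^{-1/2}.
\end{equation}

\subsection{Binding}

Define $\gamma>0$ by $4eK\gamma\sum_{j\ge0}\sigma^{-j/20}=1$, and put
\[
D_{k,n}=|(f^n)'(z_k)|,\qquad
\Delta_{k,n}=\gamma\sigma^{-n/20}\ell(f^n(z_k)),\qquad
r_{k,n}=\min_{0\le j<n}\frac{\Delta_{k,j}}{D_{k,j}},
\]
with $r_{k,0}=\infty$. By (a), $r_{k,n}$ decreases to $0$. For $n\ge1$ let
$U_{k,n}$ be the open arc with centre $z_k$ and radius $r_{k,n}$.

\begin{lemma}\label{le:bind}
On $U_{k,n}$ we have $d\circ f^j\ge\frac12d(f^j(z_k))$ for $0\le j<n$. For
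$0\le j\le n$, the variation of $\log|(f^j)'|$ on $U_{k,n}$ is at most $1$. In
particular $|(f^j)'|\ge D_{k,j}/e\ge\sigma^j/e$ there.
\end{lemma}

\begin{proof}
We show by induction on $j<n$ that $\log|f'\circ f^j|$ has variation at most
$4eK\gamma\sigma^{-j/20}$ on $U_{k,n}$. These bounds add up to at most $1$. If
they hold for the indices less than $j$, then $|(f^j)'|\le eD_{k,j}$ on
$U_{k,n}$. So $f^j(U_{k,n})$ lies within
$e\Delta_{k,j}\le\ell(f^j(z_k))/4$ of $f^j(z_k)$. On this arc the $1$-Lipschitz
functions $d$ and $\ell$ are at least half their values at $f^j(z_k)$. The
variation of $\log|f'|$ on it is therefore at most
$2e\Delta_{k,j}\cdot2K/\ell(f^j(z_k))=4eK\gamma\sigma^{-j/20}$.
\end{proof}

For $n\ge0$ let $J_{k,n}^\pm$ be the two open arcs, possibly empty, of points
$x$ interior to $I_k$ such that
\[
r_{k,n+1}<|f(x)-z_k|<r_{k,n},
\]
one on each side of $x_k$. By Lemma~\ref{le:bind} they are branches with time
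$n+1$. We call them \emph{simple}. They cover $W$ up to a countable set.

If $J_{k,n}^\pm$ is nonempty, then $r_{k,n+1}<r_{k,n}$, and so
$r_{k,n+1}=\Delta_{k,n}/D_{k,n}$. By Lemma~\ref{le:bind}, the supremum and the
variation of $1/|(f^n)'\circ f|$ on this arc are at most $e/D_{k,n}$. With
\eqref{eq:first} this gives
\begin{equation}\label{eq:simple}
v(J_{k,n}^\pm)\le Cw_k\,r_{k,n+1}^{-1/2}D_{k,n}^{-1}
=Cw_k(\Delta_{k,n}D_{k,n})^{-1/2}.
\end{equation}
Since $\ep-x_{k_0}=(1-q)\ep/2$, condition (b) gives
$\ell(f^n(z_k))\ge c\,\ep^b\sigma^{-n/20}$ for $n\ge1$. Hence, by (a),
\begin{equation}\label{eq:geom}
v(J_{k,n}^\pm)\le Cw_k\,\ep^{-b/2}\sigma^{-9n/20}\qquad(n\ge1).
\end{equation}
Put $\omega=(2-\alpha-b)/2>0$, so that $w_k\ep^{-b/2}\le|x_k|^\omega$. The
branches $J^\pm_{k,n}$ with $n\ge1$ belong to $\cP$. As $s=\sigma^{8/20}$, for
each $k$ they contribute at most $C|x_k|^\omega$ to \eqref{eq:main}.

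\subsection{The first step}\label{ss:first}

It remains to treat $J_{k,0}^\pm$. Let $t_k=\kappa|x_k|^b$, where $\kappa>0$ is
a small constant fixed below. If $\ell(z_k)\ge t_k$, then \eqref{eq:simple}
gives $v(J_{k,0}^\pm)\le C\kappa^{-1/2}|x_k|^\omega$, and we put these two
branches in $\cP$.

Suppose now that $\ell(z_k)<t_k$, so that $d(z_k)=\ell(z_k)<t_k$. The part of
$J_{k,0}^\pm$ where $|f-z_k|>t_k$ obeys the same bound, by \eqref{eq:first},
and we put it in $\cP$. What remains, on each side of $x_k$, is an arc $Y$ on
which
\[
\gamma\,d(z_k)<|f-z_k|<t_k .
\]
We put in $\cP$ the nonempty arcs $Y\cap f^{-1}(J_{m,n}^\pm)$, with time $n+2$,
and call them \emph{double} branches. We need three facts about them. Until
$\kappa$ is fixed, $C$ and $c$ do not depend on it.

\smallskip
(i) \emph{The point $z_k$ and the arc $f(Y)$ lie in $W$, so the double branches
cover $Y$ up to a countable set.} For small $\kappa$ we have
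$|z_k|\le x_{k_0}+t_k<\ep$. Hence
$|x_k|^\alpha\asymp|\hat f(x_k)|\le|z_k|+|\mu|\le2\ep$, and
\[
t_k\le C\kappa\,\ep^{1/\alpha}.
\]
On the other hand, $|f'(\hat y)|\ge1$ and \eqref{eq:local} give
$d\ge d(\hat y)\ge c\,\ep^{2-\alpha}\ge c\,\ep^{1/\alpha}$ on $O$. Since
$d<2t_k$ at $z_k$ and on $f(Y)$, the claim holds for small $\kappa$.

\smallskip
(ii) \emph{If $I_m$ meets $f(Y)$, then \eqref{eq:geom} holds for
$J_{m,n}^\pm$ for all $n\ge0$.} Indeed $|x_m-z_k|\le3t_k$. Condition (b) with
$n=1$ gives $|f(z_k)|>\ep$, because $e^{-\rho}>\ep$ and $d(x)\le|x|$. The
function $|f(x)|=|\hat f(|x|)+\mu|$ is $\alpha$-H\"older on $W\setminus\{0\}$,
so
\[
|z_m|\ge\ep-Ct_k^\alpha\ge(1-C\kappa^\alpha)\ep .
\]
Fix $\kappa$ so small that (i) holds and the right side is at least
$(x_{k_0}+\ep)/2$. Then $\ell(z_m)\ge c\,\ep^b$, and \eqref{eq:simple} gives
the claim for $n=0$.

\smallskip
(iii) \emph{Let $R_m=\dist(z_k,f(Y)\cap I_m)$ for these $m$. Then
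$\sum_mw_mR_m^{-1/2}\le C$.} Only a bounded number of the $I_m$ meet
$\{y:|z_k|/2\le|y|\le2|z_k|\}$. For them, $|f'(z_k)|\ge1$ and
\eqref{eq:local} give
$R_m\ge\gamma d(z_k)\ge c|z_k|^{2-\alpha}\ge cw_m^2$. For the others
$R_m\ge c|x_m|$, so that $w_mR_m^{-1/2}\le C|x_m|^{(1-\alpha)/2}$, which is
summable.

\smallskip
By \eqref{eq:first} and (ii), a double branch $J=Y\cap f^{-1}(J_{m,n}^\pm)$
satisfies
\begin{equation}\label{eq:double}
v(J)\le Cw_kR_m^{-1/2}\,v(J_{m,n}^\pm)
\le C|x_k|^\omega\,w_mR_m^{-1/2}\,\sigma^{-9n/20}.
\end{equation}
By (iii), the double branches in $Y$ contribute at most $C|x_k|^\omega$ to
\eqref{eq:main}. The whole sum is therefore at most
$C\sum_{|k|\ge k_0}|x_k|^\omega\le C\ep^\omega$, which is less than $1/8$ for
large $k_0$. This proves Proposition~\ref{pr:main}. \qed

\section{Auxiliary lemmas}\label{s:aux}

From now on $k_0$ is fixed. Constants may depend on the family, but not on
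$\mu\in S$ unless we say so. We regard $\tau$ and $F=f^\tau$ as functions
defined off a countable set, using the branches in $\cP\cup\{O\}$.

Let $L$ be the transfer operator of $f$ on $L^1(\lambda)$. It is positive,
preserves integrals, and satisfies
$\int\varphi\,Lu\,d\lambda=\int(\varphi\circ f)\,u\,d\lambda$. We use the norms
\[
\|u\|=\var u+\|u\|_1,\qquad \|u\|_J=\sup_J|u|+\tfrac12\var_Ju .
\]
On the circle $\sup|u|\le\|u\|_1+\frac12\var u$, and so $\|u\|_J\le\|u\|$.

\subsection{Covering}

\begin{lemma}\label{le:cover}
For every open arc $I$ and all large $n$, there is a branch $J\subset I$ with
$\tau(J)=n$ and $|f^n(J)|>2$. Consequently there is a function $\phi\ge0$ of
bounded variation, vanishing off $I$, with $L^n\phi=1$. For all parameters near
$\mu$ there is such a function for the same $I$ and $n$, with $\|\phi\|$
uniformly bounded.
\end{lemma}

\begin{proof}
Cut $I$ into the components $I'$ of its intersections with the branches in
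$\cP\cup\{O\}$. Each branch gives at most two components. Since
$2/\sigma_0<3/4$, \eqref{eq:main} gives
\[
|I|=\sum_{I'}|I'|
\le\Big(\frac2{\sigma_0}+\sum_{J\in\cP}v(J)\Big)\sup_{I'}|F(I')|
\le\frac78\sup_{I'}|F(I')| .
\]
So $|F(I')|\ge\frac98|I|$ for some $I'$. If $|F(I')|\le2$, repeat the argument
with the arc $F(I')$. After finitely many steps we obtain a branch in $I$ whose
image has length greater than $2$. Such an image contains a subarc of $O$ of
length $|O|/2$, whose own image has length at least $\sigma_0|O|/2>2$. Hence
every larger time $n$ is also possible.

Shrink $J$ slightly, so that $f^j(\overline J)\cap\cC=\emptyset$ for $j<n$
while $|f^n(J)|>2$. These conditions persist for nearby parameters, with
uniform $C^2$ bounds for $f^n$ on $J$. Choose $J'\subset J$ mapped bijectively
onto $\bS$ by $f^n$, and take $\phi=1_{J'}|(f^n)'|$.
\end{proof}

\subsection{Contraction of variation}

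For a branch $J$ put
\[
L_Ju(y)=\sum_{x\in J,\ F(x)=y}g_J(x)u(x),
\]
which represents $L^{\tau(J)}(1_Ju)$. Lifting $F|_J$ to the line shows that
$\var L_Ju\le\var(g_Ju)$. The product rule for variations then gives
\begin{equation}\label{eq:LJ}
\var L_Ju\le v(J)\|u\|_J,\qquad \lambda(J)\le\Lambda v(J).
\end{equation}
For the second inequality we take $\Lambda=\sup_\mu\int|f_\mu'|\,dx\in[1,\infty)$,
which bounds $|F(J)|$ because $f^{\tau(J)-1}$ is injective on $J$. On $O$ the
function $g_O$ is at most $1/\sigma_0$ and has bounded derivative. Therefore,
for some constant $B_0$,
\begin{equation}\label{eq:LO}
\var L_Ou\le\frac{\var u+2\sup|u|}{\sigma_0}+\int_O|g_O'u|\,dx
\le\frac34\var u+B_0\|u\|_1 .
\end{equation}

To pass from $F$ to $f$ we keep track of the mass that is partway through a
branch. A \emph{state} $\bu$ consists of a function $u_0\ge0$ on $\bS$ and of
functions $u_{J,j}\ge0$ on $J$, for $J\in\cP$ and $1\le j<\tau(J)$, with finite
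\emph{size}
\[
\|\bu\|=\|u_0\|+\sum_{J\in\cP}\ \sum_{1\le j<\tau(J)}
v(J)\,s^{\tau(J)-j}\,\|u_{J,j}\|_J .
\]
Its \emph{density} and \emph{mass} are
\[
\Pi\bu=u_0+\sum_{J,j}L^j(1_Ju_{J,j}),\qquad
|\bu|=\int\Pi\bu\,d\lambda\le\Lambda\|\bu\| .
\]
We call $u_0$ the \emph{base} and write $u_{J,0}=u_0|_J$. Let $\one$ be the
state with base $1$ and all other entries zero. Define $T\bu=\bu'$ by
\[
u'_{J,j}=u_{J,j-1},\qquad
u_0'=L_Ou_0+\sum_{J\in\cP}L_Ju_{J,\tau(J)-1}.
\]
Then $\Pi T=L\Pi$, and in particular $T$ preserves mass.

\begin{lemma}\label{le:LY}
Let $\theta=\max\{7/8,1/s\}$ and $B=B_0+1$. Then
$\|T\bu\|\le\theta\|\bu\|+B|\bu|$ for every state $\bu$.
\end{lemma}

\begin{proof}
Both $\|u_0\|_1$ and $\|u_0'\|_1$ are at most $|\bu|$. So \eqref{eq:LJ} and
\eqref{eq:LO} give
\[
\|T\bu\|\le\frac34\|u_0\|+B|\bu|
+\sum_{J\in\cP}\ \sum_{0\le j<\tau(J)}v(J)\,s^{\tau(J)-j-1}\|u_{J,j}\|_J .
\]
By \eqref{eq:main}, the terms with $j=0$ add up to at most $\frac18\|u_0\|$.
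The others add up to $(\|\bu\|-\|u_0\|)/s$.
\end{proof}

Put $M=2B/(1-\theta)\ge2$, and let $\cK$ be the set of states with mass $1$ and
size at most $M$. Then $\one\in\cK$ and $T\cK\subset\cK$.

\subsection{Preimages of small sets}

The next lemma is needed only for Theorem~\ref{th:C} and for the entropy.

\begin{lemma}\label{le:preimage}
For every measurable set $A$ and every $n\ge0$ we have
$\lambda(f^{-n}A)\le C\lambda(A)^{1/4}$.
\end{lemma}

\begin{proof}
For a set $E\subset I_k$ on one side of $x_k$, \eqref{eq:local} gives
$\lambda(f(E))\ge c\,w_k^{-2}\lambda(E)^2$. Hence
\[
\lambda(I_k\cap f^{-1}A)\le Cw_k\lambda(A)^{1/2},\qquad
\lambda(f^{-1}A)\le C\lambda(A)^{1/2},
\]
where the second bound follows by summing over $k$ and adding the expanding
branch $O$.

Let $\tau_0=n+1$ on $J_{k,n}^\pm$ and $\tau_0=1$ on $O$. If $x\in I_k$ and
$\tau_0(x)>j\ge1$, then $f(x)\in U_{k,j}$. On that arc $f^{j-1}$ is injective
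with derivative at least $\sigma^{j-1}/e$. Thus
\[
\lambda(\{\tau_0>j\}\cap f^{-j}A)\le C\big(\sigma^{-j}\lambda(A)\big)^{1/2}
\qquad(j\ge0).
\]
At each point $\tau$ equals $\tau_0$ or $1+\tau_0\circ f$. Taking one more
preimage, we get
\[
\lambda(\{\tau>j\}\cap f^{-j}A)\le C\big(\sigma^{-j}\lambda(A)\big)^{1/4}.
\]
Every entry of $T^n\one$ is zero or the restriction of the base of some
$T^i\one$, and so is at most $M$. Hence
$L^n1\le M\sum_{j\ge0}L^j1_{\{\tau>j\}}$. Integrate this over $A$.
\end{proof}

\section{Convergence to the physical measure}\label{s:conv}

Let $\cD=\Pi\cK$. This set of probability densities contains $1$, and
$L\cD\subset\cD$.

\begin{proposition}\label{pr:couple}
There are $N\ge1$ and $0<\eta<1$ such that
\[
L^N\cD\subset\eta+(1-\eta)\cD .
\]
The same $N$ and $\eta$ work for all parameters of $S$ near $\mu$.
\end{proposition}

\begin{proof}
Choose $p$ with $\Lambda Ms^{-p}\le1/2$, and put $\zeta=1/(4p+4)$. Divide the
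circle into finitely many open arcs of measure at most $\zeta/M$. By
Lemma~\ref{le:cover} there are $N>p$ and $A\ge1$ with the following property.
For each of these arcs $I$ and each $0\le t\le p$, some $\phi\ge0$ vanishing
off $I$ satisfies $L^{N-t}\phi=1$ and $\|\phi\|\le A$. The same $N$ and $A$
work for nearby parameters. Let
\[
\eta=\min\{\zeta/A,\ B/(A+M)\}.
\]

Let $\bu\in\cK$. The mass of the entry $u_{J,j}$ reaches the base after
$\tau(J)-j$ steps. By \eqref{eq:LJ}, the entries with $\tau(J)-j>p$ have total
mass at most $\Lambda Ms^{-p}\le1/2$. So for some $0\le t\le p$, the base $u$
of $T^t\bu$ has integral at least $1/(2p+2)=2\zeta$. Since $\var u\le M$,
\[
2\zeta\le\int u\,d\lambda\le\max_I\inf_Iu+\frac\zeta M\var u
\le\max_I\inf_Iu+\zeta .
\]
Thus $u\ge\zeta$ on one of the arcs $I$. Take the function $\phi$ for this $I$
and $t$, and subtract $\eta\phi\le\zeta1_I$ from the base of $T^t\bu$. We
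obtain a state $\bw$ of mass $1-\eta$ and size at most $M+\eta A$. By
Lemma~\ref{le:LY},
\[
\|T\bw\|\le\theta M+\eta A+B=M-B+\eta A\le(1-\eta)M .
\]
Hence $T^{N-t}\bw\in(1-\eta)\cK$. Finally
$L^N\Pi\bu=\eta L^{N-t}\phi+\Pi T^{N-t}\bw=\eta+\Pi T^{N-t}\bw$.
\end{proof}

In the rest of this section the constants may depend on $N$ and $\eta$.

\begin{proof}[Proof of Theorem~\ref{th:A}]
If $u_1,u_2\in\cD$, then $L^N(u_1-u_2)=(1-\eta)(u_1'-u_2')$ for some
$u_1',u_2'\in\cD$. So the nested sets $L^n\cD$ have diameter at most
$2(1-\eta)^{\lfloor n/N\rfloor}$ in $L^1$. Therefore $L^n1$ converges to a
probability density $h$ with $Lh=h$ and $h\ge\eta$. With
$\vartheta=(1-\eta)^{1/N}$,
\begin{equation}\label{eq:conv}
\|L^nu-h\|_1\le C\vartheta^n\qquad(u\in\cD).
\end{equation}
For any nonzero state $\bu$, the state $(\bu+\|\bu\|\one)/(|\bu|+\|\bu\|)$ has
mass $1$ and size at most $2$, so it lies in $\cK$. Applying \eqref{eq:conv} to
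its density and to $1$, we get
\begin{equation}\label{eq:linear}
\big\|L^n\Pi\bu-|\bu|\,h\big\|_1\le C\vartheta^n\|\bu\| .
\end{equation}
In particular $L^nu\to h\int u\,d\lambda$ for every $u\ge0$ of bounded
variation. By linearity and density, this holds for all $u\in L^1$.

It follows that $\nu=h\lambda$ is the only absolutely continuous invariant
probability, and that it is mixing. It is equivalent to $\lambda$ because
$h\ge\eta$. Birkhoff's theorem, applied to a countable dense set of continuous
functions, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:D}]
Let $\psi\ge0$ have bounded variation. Multiply the base of $T^m\one$ by $\psi$
and each entry $(J,j)$ by $\psi\circ f^j$. The resulting state has density
$\psi L^m1$. Its size is at most $2M\|\psi\|$, because $f^j$ is injective on
$J$. Apply \eqref{eq:linear} and let $m\to\infty$ to obtain
\begin{equation}\label{eq:decay}
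\Big\|L^n(\psi h)-h\int\psi\,d\nu\Big\|_1\le C\vartheta^n\|\psi\| .
\end{equation}
Adding a constant to $\psi$ removes the restriction on its sign.

If $\psi$ is H\"older with exponent $\varkappa$, it is uniformly within
$O(t^\varkappa)$ of a step function of norm $O(1/t)$. Taking
$t=\vartheta^{n/2}$ shows that the left side of \eqref{eq:decay} is
$O(\vartheta^{\varkappa n/2})$. Integrating against $\varphi$ gives the decay
of correlations.

Let $Q\psi=L(\psi h)/h$, the adjoint of $\varphi\mapsto\varphi\circ f$ on
$L^2(\nu)$. Gordin's theorem~\cite{Go} (see also~\cite{V}) says the following.
If $\nu$ is ergodic, $\psi\in L^2(\nu)$ has mean zero, and
$\sum_n\|Q^n\psi\|_{L^2(\nu)}<\infty$, then $\psi$ satisfies the Central Limit
Theorem, with variance zero only if $\psi$ is an $L^2$ coboundary. The series
converges here, since
$\|Q^n\psi\|_{L^2(\nu)}^2\le\sup|\psi|\,\|L^n(\psi h)\|_1$.
\end{proof}

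\section{Slow recurrence}\label{s:slow}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Constants may now depend on $\hat M$. We have $|f'|\le C/d$, so
\eqref{eq:extra} gives $D_{k,n}\le e^{Cn}$. It also gives
$d(f^n(z_k))\ge e^{-\hat M(n+1)}$. Thus, if $x\in J_{k,n}^\pm$, then
$r_{k,n+1}\ge e^{-C(n+1)}$, and $d(x)\ge e^{-C(|k|+n)}$ by \eqref{eq:local}.
Lemma~\ref{le:bind} and \eqref{eq:extra} control the next $n$ iterates, so
\[
\sum_{j=0}^n-\log d(f^j(x))\le C(|k|+n)\qquad(x\in J_{k,n}^\pm).
\]
Define the \emph{depth} $n(J)$ of $J\in\cP$ to be $|k|+|m|+n$ for a double
branch in $I_k\cap f^{-1}(J_{m,n}^\pm)$, and $|k|+n$ for any other branch in
$J_{k,n}^\pm$. At most $Ci^2$ branches have depth $i$. For some constants
$C_0,c_0>0$ we have
\[
\sum_{j<\tau(J)}-\log d\circ f^j\le C_0\,n(J)\ \text{ on }J,\qquad
v(J)\le Ce^{-c_0n(J)} .
\]
The second bound follows from \eqref{eq:first}--\eqref{eq:double}, because now
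$\ell(z_k)\ge c$ and $R_m\ge\gamma d(z_k)\ge c$.

Let $\flat<d(\hat y)$. Put $\Phi=C_0n(J)$ on the branches $J\in\cP$ with
$C_0n(J)\ge\log(1/\flat)$, and $\Phi=0$ elsewhere. Then
$\sum_{j<\tau}-\log d_\flat\circ f^j\le\Phi$. With $t=c_0/(2C_0)$,
\[
\Sigma(\flat):=\sup_\mu\sum_{J\in\cP}v(J)\big(e^{t\Phi|_J}-1\big)
\longrightarrow0\qquad\text{as }\flat\to0 .
\]

The transfer operator of $F$ is $P=L_O+\sum_{J\in\cP}L_J$. By \eqref{eq:main},
\eqref{eq:LJ} and \eqref{eq:LO}, $\var Pu\le\frac78\var u+B\|u\|_1$. So $P$ has
norm at most $1$ for the norm $\max\{\var u,8B\|u\|_1\}$. In this norm $L_J$
has norm at most $Cv(J)$. Hence $P_tu=P(e^{t\Phi}u)$ has norm at most
$1+C\Sigma(\flat)$, and
\[
\int\exp\Big(t\sum_{i<m}\Phi\circ F^i\Big)d\lambda=\int P_t^m1\,d\lambda
\le(1+C\Sigma(\flat))^m .
\]
Since $\tau\ge1$, we have
$\sum_{j<m}-\log d_\flat\circ f^j\le\sum_{i<m}\Phi\circ F^i$. Choose $\flat$
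with $1+C\Sigma(\flat)\le e^{t\delta/2}$. By Markov's inequality, the set where
the first sum is at least $\delta m$ has measure at most $e^{-t\delta m/2}$.
Sum over $m\ge n$.
\end{proof}

\section{Fast expansion}\label{s:fast}

\begin{proof}[Proof of Theorem~\ref{th:C}]
By \eqref{eq:local}, $\lambda\{|f'|<t\}\le Ct$ for $t\le1$. So, by
Lemma~\ref{le:preimage}, outside a set of measure at most $Cm\sigma^{-m/160}$
we have
\[
|f'(f^i(x))|\ge\sigma^{-m/40}\qquad(0\le i<m).
\]
Split the first $m$ iterates of such a point into complete steps of $F$ and a
last, incomplete step of length $j\ge0$. On each complete step
$|F'|\ge s^\tau$, by \eqref{eq:main} and \eqref{eq:glue}.
Lemma~\ref{le:bind} applies to the incomplete step after its first one or two
iterates, so the derivative along it is at least $c\,\sigma^{j-m/20}$.
Therefore
\[
|(f^m)'(x)|\ge c\,\sigma^{2m/5-m/20}=c\,\sigma^{7m/20},
\]
which exceeds $\sigma^{m/3}$ for large $m$. Sum over $m\ge n$.
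\end{proof}

\section{Dependence on the parameter}\label{s:par}

\begin{proof}[Proof of Theorem~\ref{th:E}]
Write $L_\mu$ for the transfer operator of $f_\mu$. The map
$\mu\mapsto L_\mu u\in L^1$ is continuous when $u$ is continuous and supported
in a compact arc disjoint from $\cC$. Such functions span a dense subspace of
$L^1$, and each $L_\mu$ has norm $1$. So the same holds for all $u\in L^1$, and
$\mu\mapsto L_\mu^n1$ is continuous for every $n$. By
Proposition~\ref{pr:couple} and \eqref{eq:conv}, $L_\mu^n1\to h_\mu$ locally
uniformly on $S$. Hence $\mu\mapsto h_\mu$ is continuous in $L^1$.

Lemma~\ref{le:preimage} gives $\nu_\mu(A)\le C\lambda(A)^{1/4}$. Taking
$A=\{h_\mu>t\}$, we get $\lambda\{h_\mu>t\}\le Ct^{-4/3}$. So the $h_\mu$ are
bounded in $L^{5/4}$ and, by interpolation, $\mu\mapsto h_\mu$ is continuous in
$L^{6/5}$.

Next, $cd\le|f_\mu'|\le C/d$ and $\lambda\{d<t\}\le Ct^{1/2}$, so
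$\log|f_\mu'|\in L^6$. This function does not depend on $\mu$ on $W$, and
varies continuously in the uniform norm on $O$. By H\"older's inequality,
$\mu\mapsto\int\log|f_\mu'|\,d\nu_\mu$ is continuous. It remains to see that
this integral is the entropy.

Rokhlin's formula~\cite[Section 9.7]{VO} states that
$\Ent(\nu)=\int\log J_\nu f\,d\nu$, where $J_\nu f$ is the Jacobian of $f$ with
respect to $\nu$. It holds when there is a countable generating partition of
finite entropy on whose atoms $f$ is injective. Partition the circle into the
two sides of each $I_k$ and finitely many subarcs of $O$, so that all atoms and
their images have length less than $1$. This partition has finite entropy,
since $\nu_\mu(I_k)\le C|x_k|^{1/4}$. Its cylinders of order $n$ are arcs on
which $f^n$ is injective. By Lemma~\ref{le:cover}, no nondegenerate arc lies in
a cylinder of every order, so the partition is generating.

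Finally $J_{\nu_\mu}f_\mu=|f_\mu'|\,(h_\mu\circ f_\mu)/h_\mu$. The function
$\log h_\mu$ is $\nu_\mu$-integrable, because $h_\mu\ge\eta$ and
$h_\mu\in L^{5/4}$. By invariance,
$\Ent(\nu_\mu)=\int\log|f_\mu'|\,d\nu_\mu$.
\end{proof}

\end{document}
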